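\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\IP}{\mathrm{IP}}

\begin{document}

\title[Multiple recurrence without commutativity]{An elementary proof of multiple recurrence without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B20; Secondary: 37B05, 05D10}
\keywords{Minimal systems, integral polynomials, piecewise syndetic sets, polynomial Hales--Jewett theorem}

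\begin{abstract}
Huang, Shao and Ye proved that a generic point of a minimal system recurs along any finite family of nonlinear integral polynomials vanishing at $0$, simultaneously with any minimal point of any other system, and that the common return times are piecewise syndetic. We give a short proof of this theorem. It uses no nilsystems, invariant measures, extensions or disjointness. Their role is taken by a coarse topology defined directly from arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

This section recalls the theorem and describes the new proof. A \emph{topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact metric space and a homeomorphism of it. A polynomial is \emph{integral} if it maps $\Z$ into $\Z$, and \emph{nonlinear} if its degree is at least $2$. We write $\PP$ for the set of integral polynomials vanishing at $0$, and $\N=\{1,2,\ldots\}$.

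\subsection{Motivation}

Topological multiple recurrence was established by Furstenberg and Weiss \cite{FW} for commuting homeomorphisms. It was extended to polynomial times by Bergelson and Leibman \cite{BL96} and to nilpotent groups by Leibman \cite{Lei}. In ergodic theory, Frantzikinakis and Host \cite{FH} found that commutativity can be dropped when one transformation has zero entropy and the other is iterated along a nonlinear polynomial. Huang, Shao and Ye \cite{HSY} then proved a topological counterpart which needs no entropy assumption.

Their proof passes to the maximal $\infty$-step pro-nilfactor and applies the polynomial saturation theorem of \cite{Qiu, HSY23}. That theorem is built on the linear saturation theorem of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY}, which in turn depends on the ergodic structure theory of Host and Kra \cite{HK}. The proof in \cite{HSY} also needs polynomial orbits on nilsystems, two successive almost one to one extensions, a symbolic coding and Furstenberg's disjointness theorem. Saturation theorems have since been refined and generalized, see for instance \cite{GKLMRR, Al, Kou}, again in terms of pro-nilfactors. We know of no earlier proof of the theorem of \cite{HSY} that avoids this theory, and our aim is to give one.

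\subsection{Main results}

The following statement contains Theorems 1.1 and 1.5 of \cite{HSY}.

\begin{thm}[Huang--Shao--Ye]\label{thm-main}
Every minimal t.d.s. $(X,T)$ has a residual subset $\Omega$ with the following property. Let $x\in\Omega$, let $p_1,\ldots,p_d\in\PP$ be nonlinear, and let $z$ be a minimal point of an arbitrary t.d.s. $(Z,S)$. Then for all neighbourhoods $U$ of $x$ and $V$ of $z$, the set
$$\{n\in\N:\ S^nz\in V,\ T^{p_1(n)}x\in U,\ \ldots,\ T^{p_d(n)}x\in U\}$$
is piecewise syndetic. Consequently, along some sequence $n_i\to+\infty$,
$$S^{n_i}z\to z,\quad T^{p_1(n_i)}x\to x,\quad\ldots,\quad T^{p_d(n_i)}x\to x.$$
\end{thm}

The set $\Omega$ does not depend on $(Z,S)$ or on $z$. So one may take $Z=X$ and $z=x$.

\begin{cor}[\cite{HSY}]
Let $T$ and $S$ be minimal homeomorphisms of $X$, not necessarily commuting. If $x\in\Omega$ and $p_1,\ldots,p_d\in\PP$ are nonlinear, then $S^{n_i}x, T^{p_1(n_i)}x,\ldots,T^{p_d(n_i)}x$ all tend to $x$ along some sequence $n_i\to+\infty$.
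\end{cor}

Applying Theorem \ref{thm-main} to the families $\{p_i(n+j)-p_i(j):1\le i\le d,\ |j|\le l\}$, $l\in\N$, gives the weak product recurrence formulation \cite[Theorem 1.2]{HSY}.

\subsection{More about main results}

For a finite set $P\subset\PP$ put
$$N_P(x,U)=\{n\in\Z:\ T^{p(n)}x\in U\text{ for all }p\in P\}.$$
A set $B\subseteq\Z$ is $\IP_r^*$ if for any integers $n_1,\ldots,n_r$ it contains a sum $n_\gamma=\sum_{t\in\gamma}n_t$ with $\emptyset\ne\gamma\subseteq\{1,\ldots,r\}$. It is $\IP_0^*$ if it is $\IP_r^*$ for some $r\in\N$. We deduce Theorem \ref{thm-main} from a statement about $(X,T)$ alone.

\begin{thm}\label{thm-structure}
Every minimal t.d.s. $(X,T)$ has a residual subset $\Omega$ such that for each $x\in\Omega$, each neighbourhood $U$ of $x$ and each finite set $P\subset\PP$ of nonlinear polynomials,
$$N_P(x,U)\supseteq B\cap H$$
for some $\IP_0^*$ set $B$ and some thick set $H\subseteq\N$.
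\end{thm}

\subsection{Ideas of the proofs}

Let $V$ be an open neighbourhood of $x$, and let $D$ be the set of points $y$ such that $T^{ia}y\in V$ for some $a\in\Z$ and all $0<|i|\le k$. For generic $x$ the set $A=\{a: T^{ia}x\in V\text{ for }|i|\le k\}$ is piecewise syndetic. The identity
\begin{equation}\label{eq-key}
T^{ia}(T^mx)=T^{i(a+m/i)}x
\end{equation}
shows that $T^mx\in D$ as soon as $A$ contains a translate of $\{0\}\cup\{m/i:0<|i|\le k\}$. By the polynomial Hales--Jewett theorem this holds for $m=p(n)$, where $p\in\PP$ and $n$ ranges over an $\IP_0^*$ set. Thus $x$ returns to $D$ in the way a point of a nilsystem returns to a neighbourhood of itself.

This observation replaces the structure theory. The sets $D$ generate a topology on $X$, coarser than the given one, which we use instead of the pro-nilfactor. Linear saturation for this topology is almost its definition, and a short induction extends it to polynomials. In Theorem \ref{thm-structure}, $B$ is essentially the set of return times to a coarse neighbourhood of $x$ in which $U$ is coarsely dense.

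Apart from textbook facts, we rely on two classical results: the polynomial Hales--Jewett theorem \cite{BL99}, which has a short combinatorial proof \cite{Wal}, and Glasner's theorem on the minimality of the space of progressions \cite{Gl}, whose brief proof is recalled in the appendix.

Several devices come from earlier work. The sets $D$ are topological analogues of the dual functions of \cite{HK}, and sets of multiple recurrence were already used to prove saturation in \cite{GHSWY}. Theorem \ref{thm-sat} is the analogue for our topology of Qiu's \cite[Theorem B]{Qiu}. Its proof uses Bergelson's PET induction \cite{Ber} and a finite cover by translates, as in \cite{BL96, HSY19, Qiu}. The use of finite IP sets in Step 2 of Lemma \ref{lem-linear} follows \cite{Qiu}. The choice of a fullest window in Subsection \ref{sub-special} is adapted from \cite[Lemma 2.1]{GKLMRR}.

\subsection*{Organization of the paper}

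Section 2 collects the classical facts. Section 3 introduces the coarse topology and proves its recurrence property, and Section 4 proves saturation for it. Theorems \ref{thm-structure} and \ref{thm-main} are proved in Section 5. Two standard arguments are left to the appendix.

\section{Preliminaries}

From now on $(X,T)$ is a fixed minimal t.d.s.

\subsection{Piecewise syndetic subsets}

A subset of $\Z$ is \emph{syndetic} if it meets all intervals of some fixed length, and \emph{thick} if it contains intervals of every length. So a set is syndetic exactly when its complement is not thick. A set $A$ is \emph{piecewise syndetic} if it is the intersection of a syndetic set and a thick set; equivalently, if $A-\{0,\ldots,L\}$ is thick for some $L$. This property passes to supersets and translates. If finitely many sets cover $\Z$, one of them is piecewise syndetic. The return times of a minimal point to any of its neighbourhoods are syndetic. See \cite[Chapter 1]{F} for these facts.

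The next lemma is a standard consequence of the polynomial Hales--Jewett theorem. The deduction is given in the appendix.

\begin{lem}\label{lem-phj}
Let $A\subseteq\Z$ be piecewise syndetic and let $f_1,\ldots,f_s\in\Q[n]$ vanish at $0$. Then the set
$$\{n\in\Z:\ a,\ a+f_1(n),\ \ldots,\ a+f_s(n)\in A\text{ for some }a\}$$
is $\IP_0^*$.
\end{lem}

Taking $n_1=\cdots=n_r$ large shows that an $\IP_0^*$ set is unbounded above. We need one more well known property, in the spirit of \cite[Chapter 9]{F}.

\begin{lem}\label{lem-synd}
Let $z$ be a minimal point of a t.d.s. $(Z,S)$, $V$ a neighbourhood of $z$, and $B$ an $\IP_0^*$ set. Then $\{n\in B:S^nz\in V\}$ is syndetic.
\end{lem}

\begin{proof}
We show that this set meets any given thick set $H$. Choose $n_1,n_2,\ldots$ inductively so that every finite nonempty sum $n_\gamma$ satisfies $n_\gamma\in H$ and $S^{n_\gamma}z\in V$. This is possible: if $\Sigma$ consists of $0$ and the sums formed so far, take the next term in the intersection of the thick set $\bigcap_{s\in\Sigma}(H-s)$ with the syndetic set $\{n:S^nz\in\bigcap_{s\in\Sigma}S^{-s}V\}$. One of the sums $n_\gamma$ lies in $B$.
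\end{proof}

\subsection{Arithmetic progressions in minimal systems}

\begin{thm}[Glasner \cite{Gl}]\label{thm-glasner}
Let $k\in\N$, and let $(a,b)\in\Z^2$ act on $X^{2k+1}$ by $(x_i)_{|i|\le k}\mapsto(T^{a+ib}x_i)_{|i|\le k}$. Then the closure of $\{(T^{in}x)_{|i|\le k}:x\in X,\ n\in\Z\}$ is a minimal set for this action.
\end{thm}

For an open set $V$ put
$$A_k(x,V)=\{n\in\Z:\ T^{in}x\in V\text{ for all }|i|\le k\}.$$
Note that this set is symmetric about $0$. For results close to the next lemma see \cite{FG, HSY21}.

\begin{lem}\label{lem-ps}
For a residual set of $x\in X$, the set $A_k(x,V)$ is piecewise syndetic for every $k\in\N$ and every open $V\ni x$.
\end{lem}

\begin{proof}
Fix $k$. For a nonempty open set $V$, let $Y(V)$ be the set of $x$ for which $A_k(x,V)$ is piecewise syndetic. It is a Borel set, and it is contained in $V$ because $i=0$ is allowed.

By Theorem \ref{thm-glasner} and compactness there is a finite $F\subset\Z^2$ such that, for all $x$ and $n$, some $(a,b)\in F$ moves $(T^{in}x)_{|i|\le k}$ into $V^{2k+1}$. In other words,
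$$\Z=\bigcup_{(a,b)\in F}\big(A_k(T^ax,V)-b\big)\quad\text{for every }x\in X.$$
One of the sets on the right is piecewise syndetic. Hence the sets $T^{-a}Y(V)$ cover $X$, and $Y(V)$ is not meagre.

For each nonempty open $V'\subseteq V$ it follows that $Y(V)\cap V'\supseteq Y(V')$ is not meagre. Borel sets have the Baire property, so $V\setminus Y(V)$ is meagre. Discard these meagre sets for all $k$ and all $V$ in a countable base.
\end{proof}

\subsection{Shifts of polynomials}

As in \cite{HSY}, for $p\in\PP$ and $j\in\Z$ let $p^{[j]}(n)=p(n+j)-p(j)$. This defines an action of $\Z$ on $\PP$ which preserves degrees and leading coefficients, and fixes the linear polynomials. On the other hand,
\begin{equation}\label{eq-inj}
j\mapsto p^{[j]}\ \text{ is injective when $p$ is nonlinear,}
\end{equation}
since $p(n+j)-p(n+j')$ has degree $\deg p-1\ge1$ for $j\ne j'$.

\section{The progression topology}

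In this section we define the coarse topology and show that generic points are strongly recurrent for it.

\subsection{AP-open sets}

For an open set $V\subseteq X$ and $k\in\N$ let
$$D_k(V)=\bigcup_{n\in\Z}\ \bigcap_{0<|i|\le k}T^{-in}V.$$

\begin{de}
A set $G\subseteq X$ is \emph{AP-open} if for each $y\in G$ there are an open set $V\ni y$ and $k\in\N$ with $D_k(V)\subseteq G$.
\end{de}

Since $D_k(V)$ increases with $V$ and decreases with $k$, the AP-open sets form a topology. It need not be Hausdorff. The map $T$ is a homeomorphism for it, as $TD_k(V)=D_k(TV)$. Taking $n=0$ gives $V\subseteq D_k(V)$, so AP-open sets are open. Topological terms without the prefix AP always refer to the original topology.

\begin{lem}\label{lem-dual}
Let $J\subset\Z\setminus\{0\}$ be finite and let $V_j$, $j\in J$, be open. Then $D=\bigcup_{n\in\Z}\bigcap_{j\in J}T^{-jn}V_j$ is AP-open.
\end{lem}

\begin{proof}
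Each point of $D$ lies in an open set $V=\bigcap_{j\in J}T^{-jn_0}V_j$, and $D_k(V)\subseteq D$ once $J\subseteq[-k,k]$.
\end{proof}

\begin{de}
An open set $U$ \emph{fills} an AP-open set $G$ if $U$ meets every nonempty AP-open subset of $G$. We write $\widehat U$ for the AP-interior of the AP-closure of $U$.
\end{de}

The following facts are immediate and will be used freely. Every open $U$ fills $\widehat U$, and $\widehat U$ increases with $U$. If $U$ fills $G$, then $U$ fills every AP-open subset of $G$, $U\cap G$ fills $G$, and $T^mU$ fills $T^mG$ for all $m\in\Z$.

\subsection{Recurrence of generic points}

\begin{prop}\label{prop-generic}
There is a residual set $X_0\subseteq X$ such that for every $x\in X_0$:
\begin{enumerate}
\item $A_k(x,V)$ is piecewise syndetic for every $k\in\N$ and every open $V\ni x$;
\item $x\in\widehat U$ for every open $U\ni x$;
\item $N_P(x,G)$ is $\IP_0^*$ for every AP-open $G\ni x$ and every finite $P\subset\PP$.
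\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem-ps} gives (1).

For (2), let $U$ be nonempty and open. Finitely many translates of $U$ cover $X$, and in any topological space a finite union of nowhere dense sets is nowhere dense. Applied to the AP-topology, this gives $\widehat U\ne\emptyset$, and hence $U\cap\widehat U\ne\emptyset$. For every nonempty open $U'\subseteq U$ we get $U'\cap\widehat U\supseteq U'\cap\widehat{U'}\ne\emptyset$. As $\widehat U$ is open, $U\setminus\widehat U$ is nowhere dense. Discard these sets for all $U$ in a countable base.

Finally, (1) implies (3). Choose an open $V\ni x$ and $k$ with $D_k(V)\subseteq G$. Apply Lemma \ref{lem-phj} to $A_k(x,V)$ and the polynomials $p/i$, where $p\in P$ and $0<|i|\le k$. For each $n$ in an $\IP_0^*$ set we obtain an integer $a$ such that all the numbers $a+p(n)/i$ lie in $A_k(x,V)$. Then, as in \eqref{eq-key},
$$T^{ia}\big(T^{p(n)}x\big)=T^{i(a+p(n)/i)}x\in V\qquad(p\in P,\ 0<|i|\le k).$$
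So $T^{p(n)}x\in D_k(V)\subseteq G$ for all $p\in P$.
\end{proof}

We keep the notation $X_0$ for the rest of the paper.

\section{Saturation for the progression topology}

In this section we show that open sets which fill a common AP-open set can be visited along any distinct polynomials from $\PP$.

\subsection{Linear polynomials}

\begin{lem}\label{lem-linear}
Let $G$ be AP-open, let $I\subset\Z\setminus\{0\}$ and $P\subset\PP$ be finite, and let $U_i$, $i\in I$, be open sets filling $G$. Then for all $x\in G$ outside a meagre set, there are infinitely many $n\in\N\cap N_P(x,G)$ such that $T^{in}x\in U_i$ for all $i\in I$.
\end{lem}

\begin{proof}
By Proposition \ref{prop-generic}(3) we may assume that $I\neq\emptyset$.

\medskip
\noindent{\bf Step 1.} \emph{If $J\subset\Z\setminus\{0\}$ is finite and the open sets $W_j$, $j\in J$, fill $G$, then the open set $\bigcup_{n\in\Z}\bigcap_{j\in J}T^{-jn}W_j$ meets every nonempty open $O\subseteq G$.}
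\medskip

Call a family of open sets $(V_j)_{j\in J\cup\{0\}}$ \emph{realized} if $\bigcap_jT^{-jn}V_j\ne\emptyset$ for some $n\in\Z$. For any $l\in J$, this is equivalent to saying that $V_l$ meets
$$\bigcup_{n\in\Z}\ \bigcap_{j\ne l}T^{-(j-l)n}V_j.$$
This set is AP-open by Lemma \ref{lem-dual}, so if it meets $G$ then it meets $W_l$. Thus a realized family with $V_l=G$ stays realized when $V_l$ is replaced by $W_l$. The family with $V_0=O$ and $V_j=G$ for $j\in J$ is realized by $n=0$. Making the replacements one at a time proves Step 1.

\medskip
\noindent{\bf Step 2.} \emph{Placing $n$ in $N_P(x,G)$.}
\medskip

Fix an integer $M>2\max_{i\in I}|i|$, and let $C_r$ be the set of sums of nonempty subsets of $\{M,M^2,\ldots,M^r\}$. Expansions in base $M$ with digits in $(-M/2,M/2)$ are unique, so the products $ic$, $(i,c)\in I\times C_r$, are nonzero and pairwise distinct. By Step 1, every $x\in G$ outside a meagre set belongs to $X_0$ and to each of the sets
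$$\bigcup_{n\in\Z}\ \bigcap_{i\in I,\,c\in C_r}T^{-icn}U_i\qquad(r\in\N).$$

Fix such an $x$. Choose $r$ so that $N_P(x,G)$ is $\IP_r^*$, and then $n_0$ so that $x$ lies in $V=\bigcap_{i\in I,\,c\in C_r}T^{-icn_0}U_i$. Let $k$ be the largest of the numbers $|ic|$. The set $A_k(x,V)$ is infinite and symmetric, so $n_0+A_k(x,V)$ contains arbitrarily large $m\in\N$. Each such $m$ satisfies $T^{icm}x\in U_i$ for all $i\in I$ and $c\in C_r$. The $\IP_r^*$ property, applied to $Mm,\ldots,M^rm$, gives $c\in C_r$ with $cm\in N_P(x,G)$. Take $n=cm\ge m$.
\end{proof}

\subsection{General polynomials}

The \emph{weight} of a finite set $Q\subset\PP\setminus\{0\}$ is the sequence $(w_1,w_2,\ldots)$, where $w_e$ is the number of distinct leading coefficients among the members of $Q$ of degree $e$. Two weights are compared at the largest index where they differ. This is a well-ordering, and passing to a subset does not increase the weight.

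\begin{thm}\label{thm-sat}
Let $G$ be a nonempty AP-open set, let $P\subset\PP$ be finite, and let $U_p$, $p\in P$, be open sets filling $G$. Then
$$\bigcap_{p\in P}T^{-p(n)}U_p\ne\emptyset\quad\text{for some }n\in\N.$$
\end{thm}

\begin{proof}
We use induction on the weight of
$$Q=\{p\in P\setminus\{0\}:\ U_p\not\supseteq G\},$$
for all $G$, $P$ and $(U_p)$ at once. Without changing $Q$, we may assume that $0\in P$ (otherwise add $U_0=G$) and that $U_p\subseteq G$ for all $p$ (intersect with $G$). Write $P^*=P\setminus\{0\}$. Thus $U_p=G$ for $p\in P^*\setminus Q$.

If $Q=\emptyset$, take $x\in X_0\cap U_0$ and, by Proposition \ref{prop-generic}(3), a positive $n\in N_P(x,G)$. Then $x$ lies in the required intersection. Assume now that $Q\ne\emptyset$.

\medskip
\noindent{\bf Step 1.} \emph{Covering an AP-open set by translates of $U_0$.}
\medskip

Choose $N$ with $X=\bigcup_{m=0}^NT^{-m}U_0$. Let $K\subseteq\{0,\ldots,N\}$ be maximal such that the AP-open set $G_1=\bigcap_{m\in K}T^{-m}G$ is nonempty. If $y\in G_1$ and $T^my\in U_0\subseteq G$ with $0\le m\le N$, then $m\in K$ by maximality. Therefore
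\begin{equation}\label{eq-cover}
G_1\subseteq\bigcup_{m\in K}T^{-m}U_0.
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{Choosing a time shift $j_m$ for each $m\in K$.}
\medskip

All the sets $T^{-m}U_p$ with $m\in K$ fill $G_1$. Apply Lemma \ref{lem-linear} to $G_1$ once for each $m\in K$. We get one point $x\in X_0\cap G_1$ such that, for each $m\in K$, infinitely many $j_m\in\N$ satisfy
\begin{equation}\label{eq-shift}
T^{p(j_m)}x\in G_1\ \text{ for all }p\in P,\qquad T^{p(j_m)}x\in T^{-m}U_p\ \text{ for all linear }p\in P^*.
\end{equation}
Choose such numbers $j_m$ one after another so that the polynomials $p^{[j_m]}$, indexed by the pairs $(p,m)$ with $p\in P^*$ nonlinear and $m\in K$, are pairwise distinct. By \eqref{eq-inj}, this excludes only finitely many values at each stage.

\medskip
\noindent{\bf Step 3.} \emph{A new family of open sets.}
\medskip

Put
$$P'=\{0\}\cup\{p^{[j_m]}:p\in P^*,\ m\in K\},\qquad Q'=\{q^{[j_m]}:q\in Q,\ m\in K\}.$$
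Let $U'_0=G_1$, and for nonzero $f\in P'$ let
$$U'_f=\bigcap\big\{T^{-m-p(j_m)}U_p:\ p\in P^*,\ m\in K,\ p^{[j_m]}=f\big\}.$$
By \eqref{eq-shift}, $x\in T^{-m-p(j_m)}G$ for all $p\in P$ and $m\in K$. There are three cases.
\begin{itemize}
\item If $f\notin Q'$, then $U'_f$ is itself an AP-open set containing $x$.
\item If $f\in Q'$ is linear, then $x\in U'_f$ by \eqref{eq-shift}. By Proposition \ref{prop-generic}(2), $U'_f$ fills an AP-open set containing $x$.
\item If $f\in Q'$ is nonlinear, then it comes from a single pair $(p,m)$. So $U'_f$ fills the AP-open set $T^{-m-p(j_m)}G$, which contains $x$.
\end{itemize}
Let $G_2\ni x$ be the intersection of these finitely many AP-open sets. Every $U'_f$ fills $G_2$, and $U'_f\supseteq G_2$ whenever $f\notin Q'$.

\medskip
\noindent{\bf Step 4.} \emph{Lowering the weight.}
\medskip

Let $q_0\in Q$ have the least degree, say $e$. The sets $Q'$ and $Q$ have the same leading terms. Subtracting $q_0$ from the members of $Q'$ leaves $w_h$ unchanged for $h>e$ and lowers $w_e$ by one. So $(Q'-q_0)\setminus\{0\}$ has smaller weight than $Q$.

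By Step 3, the induction hypothesis applies to $G_2$ and the family $P'-q_0$, with $U'_f$ attached to $f-q_0$. It gives $n\in\N$ and $y'\in X$ such that $T^{f(n)-q_0(n)}y'\in U'_f$ for all $f\in P'$. With $y=T^{-q_0(n)}y'$, this reads
$$T^{f(n)}y\in U'_f\quad\text{for all }f\in P'.$$
The case $f=0$ says that $y\in G_1$. By \eqref{eq-cover} there is $m\in K$ with $T^my\in U_0$. For this $m$ and any $p\in P^*$, the case $f=p^{[j_m]}$ gives $T^{p(n+j_m)}(T^my)\in U_p$. Hence
$$T^my\in\bigcap_{p\in P}T^{-p(n+j_m)}U_p,$$
and the induction is complete.
\end{proof}

\section{Proofs of Theorems \ref{thm-structure} and \ref{thm-main}}

There are only countably many finite sets $P\subset\PP$, and $U$ may be taken from a countable base. So for Theorem \ref{thm-structure} it suffices to fix $P$ and an open set $U$, and to find $B$ and $H$ for all $x\in U$ outside a meagre set.

\subsection{Proof of Theorem \ref{thm-structure} in a special case}\label{sub-special}

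Assume first that
\begin{equation}\label{eq-sep}
\text{the polynomials $p^{[j]}$, $(p,j)\in P\times\Z$, are pairwise distinct.}
\end{equation}
For nonlinear polynomials this is condition $(\spadesuit)$ of \cite{HSY}. Let $G=\widehat U$ and
$$H(x)=\{n\in\N:\ n\notin N_P(x,G)\ \text{ or }\ n\in N_P(x,U)\}.$$
If $x\in U\cap X_0$, then $B=N_P(x,G)$ is $\IP_0^*$ by parts (2) and (3) of Proposition \ref{prop-generic}, and clearly $B\cap H(x)\subseteq N_P(x,U)$. It remains to show that $H(x)$ is thick for a residual set of $x$. This follows from the next claim, which gives a dense open set of points for each length $L$.

\medskip
\noindent{\bf Claim.} \emph{For every $L\in\N$, every nonempty open set $W$ has a nonempty open subset $W'$ such that $H(x)$ contains $L$ consecutive integers for all $x\in W'$.}

\begin{proof}[Proof of Claim]
Let $G_0=\widehat W$. Replacing $W$ by the nonempty open set $W\cap G_0$, we may assume that $W$ fills $G_0$ and is contained in it. For $x\in W$ and $n\in\N$ let
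$$F(x,n)=\{j\in\{1,\ldots,L\}:\ n+j\in N_P(x,G)\}.$$
Choose $x_0\in W$ and $n_0\in\N$ so that $F=F(x_0,n_0)$ has the largest possible size. The AP-open set
$$G_0\cap\bigcap_{p\in P,\ j\in F}T^{-p(n_0+j)}G$$
contains $x_0$. It is filled by $W$ and by each of the sets $T^{-p(n_0+j)}(U\cap G)$, where $p\in P$ and $j\in F$. Attach these sets to the polynomials $0$ and $p^{[n_0+j]}$ respectively. The latter are nonzero, and pairwise distinct by \eqref{eq-sep}. Theorem \ref{thm-sat} gives $n\in\N$ for which the open set
$$W'=W\cap\bigcap_{p\in P,\ j\in F}T^{-p(n+n_0+j)}(U\cap G)$$
is nonempty.

Let $x\in W'$. Then $F(x,n+n_0)\supseteq F$, and so $F(x,n+n_0)=F$ by maximality. Thus for $1\le j\le L$, the number $n+n_0+j$ lies in $N_P(x,U)$ if $j\in F$, and lies outside $N_P(x,G)$ if $j\notin F$. In both cases it belongs to $H(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-structure} in the general case}

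By \eqref{eq-inj}, only finitely many integers $t$ satisfy $p^{[t]}=q$ for some $p,q\in P$. Let $M\in\N$ exceed all their absolute values, and put $\tilde p(n)=p(Mn)$. If $\tilde p^{[j]}=\tilde q^{[j']}$, then $p^{[M(j-j')]}=q$, which forces $j=j'$ and $p=q$. So $\tilde P=\{\tilde p:p\in P\}$ satisfies \eqref{eq-sep}.

By the special case, for all $x\in U$ outside a meagre set there are an $\IP_r^*$ set $B$ (for some $r$) and a thick set $H\subseteq\N$ with $B\cap H\subseteq N_{\tilde P}(x,U)$. The set $H'=MH+\{0,\ldots,M-1\}\subseteq\N$ is thick, and
$$MB\cap H'=M(B\cap H)\subseteq N_P(x,U).$$
Moreover, $MB$ is $\IP_{rM}^*$. Indeed, any $rM$ integers can be split into $r$ blocks of $M$, and by the pigeonhole principle each block has a nonempty subfamily whose sum is divisible by $M$. Now apply the $\IP_r^*$ property of $B$ to these $r$ sums divided by $M$. \qed

\subsection{Proof of Theorem \ref{thm-main}}

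Take $\Omega$ from Theorem \ref{thm-structure}. Given $x\in\Omega$, $U$ and $P=\{p_1,\ldots,p_d\}$, let $B$ and $H$ be as in that theorem. The set in Theorem \ref{thm-main} contains
$$\{n\in B:\ S^nz\in V\}\cap H.$$
By Lemma \ref{lem-synd} this is the intersection of a syndetic set with a thick subset of $\N$. So it is piecewise syndetic and unbounded above. Letting $U$ and $V$ shrink to $x$ and $z$ yields the sequence $n_i$. \qed

\appendix

\section{Two standard arguments}

\subsection{Proof of Lemma \ref{lem-phj}}

We use the polynomial Hales--Jewett theorem in its original form.

\begin{thm}[Bergelson--Leibman \cite{BL99}]\label{thm-phj}
For all $b,e,s\in\N$ there is $r\in\N$ with the following property. Whenever the subsets of $\Lambda=\{1,\ldots,r\}^e\times\{1,\ldots,s\}$ are coloured with $b$ colours, there are $\alpha\subseteq\Lambda$ and a nonempty $\gamma\subseteq\{1,\ldots,r\}$ such that $\alpha$ is disjoint from $\gamma^e\times\{1,\ldots,s\}$, and the sets $\alpha$ and $\alpha\cup(\gamma^e\times\{l\})$, $1\le l\le s$, all have the same colour.
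\end{thm}

Let $e\ge1$ bound the degrees of the $f_l$, and choose $M\in\N$ so that their coefficients lie in $\Gamma=\frac1M\Z$. If $A-\{0,\ldots,L\}$ is thick and $C=\Gamma\cap[0,L+1]$, then $A-C$ contains a translate of every finite subset of $\Gamma$. Take $r$ from Theorem \ref{thm-phj} with $b=|C|$, and let $n_1,\ldots,n_r\in\Z$.

Expand $f_l(n_1+\cdots+n_r)$ into multiples of the products $n_{v_1}\cdots n_{v_h}$, $1\le h\le e$, and assign each term to the $e$-tuple $(v_1,\ldots,v_h,v_h,\ldots,v_h)$. Let $w(v,l)\in\Gamma$ be the sum of the terms assigned to the tuple $v$. Then
$$f_l(n_\gamma)=\sum_{v\in\gamma^e}w(v,l)\quad\text{for every nonempty }\gamma\subseteq\{1,\ldots,r\}.$$
For $\alpha\subseteq\Lambda$ let $w(\alpha)=\sum_{(v,l)\in\alpha}w(v,l)$. Choose $t\in\Gamma$ such that $t+w(\alpha)\in A-C$ for all $\alpha$, and colour $\alpha$ by an element $c\in C$ with $t+w(\alpha)+c\in A$. Theorem \ref{thm-phj} provides $\alpha$, $\gamma$ and a common colour $c$. Then $a=t+w(\alpha)+c$ and all the numbers $a+f_l(n_\gamma)$ lie in $A$. Hence the set in the lemma is $\IP_r^*$. \qed

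\subsection{Proof of Theorem \ref{thm-glasner}}

The argument is Glasner's. Order the idempotents of an enveloping semigroup by setting $v\le u$ if $uv=vu=v$. Recall that every idempotent dominates a minimal one, and that a point is minimal if and only if it is fixed by a minimal idempotent (see \cite{Au, HS}).

The set in the theorem is the $\Z^2$-orbit closure of $\mathbf x=(x,\ldots,x)$, for any $x\in X$. Let $E$ be the enveloping semigroup of $(X,T)$, and let $u\in E$ be a minimal idempotent with $ux=x$. The enveloping semigroup $E'$ of the $\Z^2$-action is a subsemigroup of $E^{2k+1}$ containing $\mathbf u=(u,\ldots,u)$. If $\mathbf v\in E'$ is an idempotent with $\mathbf v\le\mathbf u$, then each coordinate satisfies $v_i\le u$, so $v_i=u$. Thus $\mathbf u$ is a minimal idempotent of $E'$. It fixes $\mathbf x$, so $\mathbf x$ is a minimal point. \qed

\begin{thebibliography}{99}

\bibitem{Al} A. \'Alvarez, \emph{On higher order regionally proximal relations and topological characteristic factors for group actions}, arXiv:2605.02304.

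\bibitem{Au} J. Auslander, \emph{Minimal flows and their extensions}, North-Holland Mathematics Studies 153, North-Holland, 1988.

\bibitem{Ber} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{BL96} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BL99} V. Bergelson and A. Leibman, \emph{Set-polynomials and polynomial extension of the Hales--Jewett theorem}, Ann. of Math. (2) \textbf{150} (1999), 33--75.

\bibitem{FH} N. Frantzikinakis and B. Host, \emph{Multiple recurrence and convergence without commutativity}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 1635--1659.

\bibitem{F} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{FG} H. Furstenberg and E. Glasner, \emph{Subset dynamics and van der Waerden's theorem}, Contemp. Math. \textbf{215} (1998), 197--203.

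\bibitem{FW} H. Furstenberg and B. Weiss, \emph{Topological dynamics and combinatorial number theory}, J. Analyse Math. \textbf{34} (1978), 61--85.

\bibitem{Gl} E. Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. \textbf{64} (1994), 241--262.

\bibitem{GHSWY} E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, \emph{Topological characteristic factors and nilsystems}, arXiv:2006.12385.

\bibitem{GKLMRR} D. Glasscock, A. Koutsogiannis, A. N. Le, J. Moreira, F. K. Richter and D. Robertson, \emph{A structure theorem for polynomial return-time sets in minimal systems}, arXiv:2511.02080.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

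\bibitem{HSY19} W. Huang, S. Shao and X. Ye, \emph{Topological correspondence of multiple ergodic averages of nilpotent group actions}, J. Anal. Math. \textbf{138} (2019), 687--715.

\bibitem{HSY21} W. Huang, S. Shao and X. Ye, \emph{Multiply minimal points for the product of iterates}, arXiv:2103.16759.

\bibitem{HSY23} W. Huang, S. Shao and X. Ye, \emph{Topological dynamical systems induced by polynomials and combinatorial consequences}, arXiv:2301.07873.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \emph{Multiple recurrence without commutativity}, arXiv:2409.07979.

\bibitem{Kou} I. Kousek, \emph{A refined structure theorem for polynomial return-time sets in minimal systems}, arXiv:2607.18987.

\bibitem{Lei} A. Leibman, \emph{Multiple recurrence theorem for nilpotent group actions}, Geom. Funct. Anal. \textbf{4} (1994), 648--659.

\bibitem{Qiu} J. Qiu, \emph{Polynomial orbits in totally minimal systems}, Adv. Math. \textbf{432} (2023); arXiv:2202.08782.

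\bibitem{Wal} M. Walters, \emph{Combinatorial proofs of the polynomial van der Waerden theorem and the polynomial Hales--Jewett theorem}, J. London Math. Soc. (2) \textbf{61} (2000), 1--12.

\end{thebibliography}

\end{document}
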